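\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\setlist[enumerate]{label=\roman*),itemsep=0pt}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Aj}{\mathcal{A}_1}
\newcommand{\Ad}{\mathcal{A}_2}
\newcommand{\Ae}{\widetilde{\mathcal{A}}_2}
\newcommand{\At}{\mathcal{A}_3}
\newcommand{\Er}{\mathrm{E}}
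\newcommand{\Rr}{\mathrm{R}}
\newcommand{\Cr}{\mathrm{C}}
\newcommand{\fst}{\mathrm{fst}}
\newcommand{\lst}{\mathrm{lst}}

\begin{document}

\title{All binary morphisms with antipalindromic fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all morphisms over $\{0,1\}$ having a fixed point with infinitely many
antipalindromic factors. No assumption of uniformity, primitivity or aperiodicity is made.
Ambro\v{z}, Mas\'akov\'a and Pelantov\'a conjectured that the primitive ones belong, up to
conjugation and squaring, to two explicit classes. We show that this is false: the morphism
$0\mapsto011001$, $1\mapsto100101011001100101$ has an aperiodic antipalindromic fixed point whose
language is generated by no morphism of these classes. We then prove that the conjecture becomes
true for aperiodic words once a palindromic parameter is added to the second class. It follows
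that an aperiodic fixed point of a non-identical binary morphism is antipalindromic if and only if
its language is closed under reverse complement.
\end{abstract}

\section{Introduction}

An infinite word is palindromic if infinitely many of its factors are palindromes. Hof, Knill and
Simon~\cite{HKS} met such words in the spectral theory of discrete Schr\"odinger operators. They
produced them from the morphisms of class $\Pc$, which have the form $a\mapsto pq_a$ with
palindromes $p$ and $q_a$, and asked whether this class accounts for all palindromic words generated
by primitive morphisms. Tan~\cite{Tan} gave a positive answer for two letters, and Labb\'e and
Pelantov\'a~\cite{LP} for marked morphisms over any alphabet. The strongest reading of the question
has a negative answer over three letters~\cite{Lab14}.

Besides the reversal $\Rr$, the monoid $\{0,1\}^*$ has one more involutive antimorphism, the map
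$\Er$ which reverses a word and exchanges its letters. Words fixed by $\Er$, such as $01$ or
$001011$, are antipalindromes, and an infinite word with infinitely many antipalindromic factors is
antipalindromic. The standard example is the Thue--Morse word, fixed by
$\Theta:0\mapsto01,\ 1\mapsto10$.

Uniform morphisms with antipalindromic fixed points were investigated by Labb\'e~\cite{Lab08}.
Ambro\v{z}, Mas\'akov\'a and Pelantov\'a~\cite{AMP} then considered two classes of morphisms,
\begin{align*}
  \Aj:&\quad 0\mapsto ps, && 1\mapsto \Er(p)s,\\
  \Ad:&\quad 0\mapsto \Theta\big((w\Rr(w))^kw\big), && 1\mapsto\Theta\big((\Rr(w)w)^h\Rr(w)\big),
\end{align*}
where $p,w$ are nonempty words, $s$ is an antipalindrome and $k,h\geq0$. They proposed the following
counterpart of Tan's theorem.

\begin{conj}[\cite{AMP}]\label{conj}
  If a primitive binary morphism $\varphi$ has an antipalindromic fixed point, then $\varphi$ or
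  $\varphi^2$ has a conjugate in $\Aj\cup\Ad$.
\end{conj}

They proved it for aperiodic fixed points in two cases: when $\varphi$ is uniform, and when the
fixed point is also palindromic. We know of no later progress. The difficulty with non-uniform
morphisms is that $\Er$, unlike $\Rr$, exchanges two letters whose images have different lengths.

In this paper we solve the problem completely. The answer involves a class $\Ae\supset\Ad$, formed
by the morphisms
\[
  0\mapsto \Theta\big((wt\Rr(w)t)^kwt\big), \qquad 1\mapsto\Theta\big((\Rr(w)twt)^h\Rr(w)t\big),
\]
where $t$ is an arbitrary palindrome. Our results are the following.
\begin{itemize}
\item
  Conjecture~\ref{conj} is false, even for aperiodic words. It remains false if one allows all powers
  of $\varphi$, or all primitive morphisms with the same language as $\varphi$
  (Theorem~\ref{thm:counter}).
\item
  An aperiodic fixed point of a binary morphism $\varphi\neq\mathrm{id}$ is antipalindromic if and
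  only if $\varphi$ is primitive and $\varphi$ or $\varphi^2$ has a conjugate in $\Aj\cup\Ae$. This
  happens if and only if its language is closed under $\Er$ (Corollary~\ref{cor:main}).
\item
  More precisely, we list all binary morphisms with an antipalindromic fixed point, periodic or not,
  without passing to a power (Theorem~\ref{thm:all}).
\end{itemize}

Section~\ref{sec:prelim} fixes the notation and states the results we quote.
Section~\ref{sec:classes} introduces the classes and shows that they generate antipalindromic words.
In Section~\ref{sec:forks} we attach to a language two infinite words on which different morphisms
generating it can be compared. Periodic words and non-primitive morphisms are treated in
Section~\ref{sec:periodic}. The main theorems are in Section~\ref{sec:main}, and the proof of the
central one occupies Section~\ref{sec:proof}. Section~\ref{sec:larger} applies the method to larger
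alphabets, and we close with some comments.

\section{Preliminaries}\label{sec:prelim}

\subsection{Finite words}

Alphabets are finite and have at least two letters. We write $\varepsilon$ for the empty word, $|w|$
for the length of $w$, $|w|_a$ for the number of letters $a$ in $w$, and $\fst(w)$, $\lst(w)$ for
its first and last letter. Every nonempty word is a power of a unique primitive word, its
\emph{primitive root}. Two words commute if and only if they are powers of one word, and a primitive
word $z$ occurs in $z^\infty=zzz\cdots$ only at positions divisible by $|z|$; see~\cite{Lot}.

Over $\{0,1\}$ we put $\Delta(w)=|w|_0-|w|_1$. The morphism $\Cr=\Er\Rr$ exchanges the two letters,
and we also write $\overline{w}$ for $\Cr(w)$. An antipalindrome $w$ has even length and satisfies
$\Rr(w)=\overline{w}$. Let
\[
  \Tc=\{01,10\}^*=\Theta(\{0,1\}^*).
\]
Since $\Er\Theta=\Theta\Rr$, the antipalindromes in $\Tc$ are the words $\Theta(t)$ with $t$ a
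palindrome.

\subsection{Conjugate morphisms}

Two morphisms are \emph{conjugate} if they can be named $\varphi,\varphi'$ so that
$\varphi(w)p=p\varphi'(w)$ for some word $p$ and all words $w$. A non-erasing morphism is
\emph{left-marked} (\emph{right-marked}) if the images of distinct letters begin (end) with distinct
letters. Following~\cite{LP}, we call $\varphi$ \emph{marked} if it has a left-marked conjugate
$\varphi_L$ and a right-marked conjugate $\varphi_R$. They are obtained by moving common first
letters of the images to the end, or common last letters to the beginning, for as long as possible.
They depend only on the conjugacy class of $\varphi$, and so does the word $q_\varphi$ such that
\begin{equation}\label{eq:q}
  \varphi_R(w)\,q_\varphi=q_\varphi\,\varphi_L(w)\qquad\text{for all }w.
\end{equation}
Indeed, $q_\varphi$ is the longest common prefix of the words $\varphi_R(a)^\infty$. A morphism
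which is both left- and right-marked is conjugate only to itself, and has $q_\varphi=\varepsilon$.

If $\varphi(w)p=p\varphi'(w)$ and $\psi(w)r=r\psi'(w)$ for all $w$, then
$\varphi\psi(w)\,p\varphi'(r)=p\varphi'(r)\,\varphi'\psi'(w)$. Hence a composition of marked
morphisms is marked, and
\begin{equation}\label{eq:comp}
  (\varphi\psi)_L=\varphi_L\psi_L,\qquad(\varphi\psi)_R=\varphi_R\psi_R,\qquad
  q_{\varphi\psi}=q_\varphi\,\varphi_L(q_\psi).
\end{equation}

A binary morphism $\varphi$ is \emph{cyclic} if $\varphi(0)$ and $\varphi(1)$ commute, and
\emph{acyclic} otherwise. It is acyclic if and only if it is marked~\cite{LP}. A morphism is
\emph{uniform} if all images of letters have the same length.

\subsection{Infinite words}

Infinite words are infinite to the right unless stated otherwise. The \emph{language} $\Lc(\bu)$ is
the set of finite factors of $\bu$. The word $\bu$ is \emph{aperiodic} if it is not eventually
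periodic, and \emph{uniformly recurrent} if each of its factors occurs in all its sufficiently long
factors. In the latter case every infinite word whose factors lie in $\Lc(\bu)$ has language exactly
$\Lc(\bu)$. A language has \emph{linear complexity} if it contains $O(n)$ words of length $n$. A word
$w$ is \emph{right special} in $\Lc$ if $wa,wb\in\Lc$ for two distinct letters $a,b$. An aperiodic
word has right special factors of every length, while a periodic word has only finitely many.

A \emph{fixed point} of $\varphi$ is an infinite word $\bu=\varphi(\bu)$. If $\varphi$ is non-erasing
and $\varphi(a)=aw$ with $w\neq\varepsilon$, then exactly one fixed point begins with $a$. We denote
it by $\varphi^\infty(a)$.

The \emph{incidence matrix} of $\varphi$ is $M_\varphi=(|\varphi(b)|_a)_{a,b}$, and $\varphi$ is
\emph{primitive} if some power of $M_\varphi$ is positive. In this case $\Lc(\varphi)$ is the set of
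factors of the words $\varphi^n(a)$. It is the language of every fixed point of every power of
$\varphi$, and we call $\varphi$ \emph{aperiodic} if these fixed points are aperiodic. Conjugate
primitive morphisms have the same matrix and the same language~\cite{LP}.

\begin{prop}[\cite{Que,Mos,DHS}]\label{p:prim}
  Let $\varphi$ be a primitive morphism.
  \begin{enumerate}
  \item
    The fixed points of its powers are uniformly recurrent, and $\Lc(\varphi)$ has linear complexity.
  \item
    $M_\varphi$ has a simple eigenvalue $\lambda>1$, called dominant, which exceeds the moduli of all
    other eigenvalues. For every letter $a$, the ratio $|\varphi^n(a)|/\lambda^n$ has a finite
    positive limit.
  \item
    As $|w|\to\infty$ in $\Lc(\varphi)$, the ratio $|w|_a/|w|$ tends to a limit $\rho_a$, and the
    frequency vector $\rho=(\rho_a)$ satisfies $M_\varphi\rho=\lambda\rho$.
  \item
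    If $\varphi$ is aperiodic, there is $K$ such that $z^K\notin\Lc(\varphi)$ for all
    $z\neq\varepsilon$.
  \end{enumerate}
\end{prop}

If $\varphi$ is binary and $\Lc(\varphi)$ is closed under $\Er$, then $\rho_0=\rho_1$, and so
\begin{equation}\label{eq:half}
  |\varphi(01)|_0=|\varphi(01)|_1=\lambda.
\end{equation}
Durand's generalization of Cobham's theorem will be needed only for items ii) and iii) of
Theorem~\ref{thm:counter}.

\begin{thm}[\cite{Dur}]\label{thm:durand}
  If two primitive morphisms with dominant eigenvalues $\lambda,\lambda'$ have a common aperiodic
  fixed point, then $\lambda^m=(\lambda')^n$ for some integers $m,n\geq1$.
\end{thm}

\section{Classes of antipalindromic morphisms}\label{sec:classes}

All our classes are built from uniform morphisms and the morphisms
\[
  \kappa_{k,h}:\quad 0\mapsto(01)^k0,\quad 1\mapsto(10)^h1\qquad(k,h\geq0).
\]

\begin{obs}\label{obs}
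  The morphism $\kappa_{k,h}$ is left- and right-marked, $\kappa_{0,0}=\mathrm{id}$, and
  \[
    \kappa_{k,h}(01)=(01)^{k+h+1},\quad\kappa_{k,h}(10)=(10)^{k+h+1},\quad
    \Er\kappa_{k,h}\Er=\Cr\kappa_{k,h}\Cr=\kappa_{h,k}.
  \]
\end{obs}

\subsection{Classes $\Aj$ and $\Ae$}

\begin{df}\label{df:A12}
  Class $\Aj$ consists of the morphisms
  \[
    \alpha:\quad0\mapsto ps,\quad1\mapsto\Er(p)s,\qquad\text{where $p\neq\varepsilon$ and $s=\Er(s)$.}
  \]
  Class $\Ae$ consists of the morphisms $\alpha\kappa_{k,h}$, where $k,h\geq0$ and $\alpha$ is as
  above with $p,s\in\Tc$. Class $\Ad$ is the part of $\Ae$ given by $s=\varepsilon$.
\end{df}

Writing $p=\Theta(w)$ and $s=\Theta(t)$ gives the formulas of the introduction. Morphisms in $\Ae$
are primitive, because both images contain both letters. For $\Aj$ and $\Ad$ the next statement is
known~\cite{Lab08,AMP}; our proof combines the two arguments given in~\cite{AMP}.

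\begin{prop}\label{p:suff}
  If $\psi\in\Aj\cup\Ae$ is primitive, then $\Lc(\psi)$ contains infinitely many antipalindromes.
\end{prop}

\begin{proof}
  Put $p_0=p$ and $p_1=\Er(p)$. Then $s\alpha(a_1\cdots a_n)=sp_{a_1}s\cdots sp_{a_n}s$, so
  $s\alpha(v)$ is an antipalindrome whenever $v$ is. By Observation~\ref{obs}, $\kappa_{k,h}$ maps
  antipalindromes in $\Tc$ to antipalindromes in $\Tc$. Thus the map $v\mapsto s\psi(v)$ preserves
  the set of all antipalindromes if $\psi=\alpha\in\Aj$, and the set of antipalindromes in $\Tc$ if
  $\psi=\alpha\kappa_{k,h}\in\Ae$. It also preserves $\Lc(\psi)$, since every word of $\Lc(\psi)$
  extends to the left and $s$ is a suffix of both $\psi(0)$ and $\psi(1)$. Iterating it on
  $01\in\Lc(\psi)$ gives arbitrarily long antipalindromes.
\end{proof}

\subsection{Class $\At$ -- square roots}

The Thue--Morse morphism is not in $\Aj$, although its square is. The third class will account for
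all morphisms for which a square is needed.

\begin{df}\label{df:A3}
  Class $\At$ consists of the morphisms $\alpha\kappa_{k,h}$, where $\alpha(0)=p$ is a nonempty
  antipalindrome, $\alpha(1)=\overline{p}$, and either $k=h=0$ or $p\in\Tc$.
\end{df}

For instance, $p=01$ gives $\Theta$ and the non-uniform morphism $0\mapsto01$, $1\mapsto100110$.

\begin{prop}\label{p:square}
  If $\psi\in\At$, then $\psi^2\in\Aj\cup\Ad$.
\end{prop}

\begin{proof}
  The words $\psi(0)=(p\overline{p})^kp$ and $\psi(1)=(\overline{p}p)^h\overline{p}$ are
  antipalindromes, so $\Er\psi=\psi\Rr$. We have $\psi^2=\beta\kappa_{k,h}$ with $\beta=\psi\alpha$,
  and
  \[
    \beta(1)=\psi(\overline{p})=\psi(\Rr(p))=\Er(\psi(p))=\Er(\beta(0)).
  \]
  If $k=h=0$, then $\psi^2=\beta\in\Aj$. If $p\in\Tc$, then $\beta(0)\in\Tc$ and $\psi^2\in\Ad$.
\end{proof}

\section{Forks in languages of aperiodic words}\label{sec:forks}

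A \emph{fork} of a language $\Lc$ is a triple $(\by,\bx,\bx')$, where $\by$ is a left-infinite word,
$\bx$ and $\bx'$ are right-infinite words with distinct first letters, and all factors of $\by\bx$
and $\by\bx'$ lie in $\Lc$. Forks are the asymptotic pairs of symbolic dynamics. Their finiteness,
and the idea of letting morphisms and symmetries permute them, are well known; see for
example~\cite{BD,DDMP}. We prove the version we need.

\begin{lem}\label{lem:forks}
  Let $\Lc$ be the language of an aperiodic uniformly recurrent word, and let $\Lc$ have linear
  complexity. Then its set of forks is finite and nonempty. Every marked morphism $f$ with $f=f_L$
  and $f(\Lc)\subset\Lc$ permutes this set.
\end{lem}

\begin{proof}
  There are right special words of every length, so a fork exists by compactness. Call a
  left-infinite word special if all its finite suffixes are right special. The first component of a
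  fork is special. Let $N(n)\leq cn$ be the number of words of length $n\geq1$ in $\Lc$, where $c$ is
  an integer. At most $N(n+1)-N(n)$ of them are right special, and this difference is at most $c$
  for infinitely many $n$. Hence there are at most $c$ special left-infinite words.

  Fix one of them, $\by$. The words $\by v$, with $v$ finite, are pairwise distinct: otherwise $\by$
  would be periodic, contrary to aperiodicity and uniform recurrence. So the set $S$ of those $v$ for
  which $\by v$ is special is finite. If $\bx\neq\bx'$ and all factors of $\by\bx$ and $\by\bx'$ lie
  in $\Lc$, then the longest common prefix of $\bx$ and $\bx'$ belongs to $S$. Thus $\by$ has finitely
  many infinite continuations, and there are finitely many forks.

  As $f$ is left-marked, it maps forks to forks and is injective on right-infinite words.
  By~\eqref{eq:q} we have $f(\by)=f_R(\by)q_f$. Since $f_R$ is right-marked, $f$ is injective on
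  left-infinite words as well. It therefore permutes the forks.
\end{proof}

\begin{lem}\label{lem:pair}
  Let $\varphi$ be a primitive aperiodic binary morphism and $\Lc=\Lc(\varphi)$. There are infinite
  words $\bx_0,\bx_1$ with language $\Lc$, beginning with $0$ and $1$ respectively, such that every
  left-marked binary morphism $f$ with $f(\Lc)\subset\Lc$ satisfies
  \[
    f(\bx_a)=\bx_{\fst(f(a))}\qquad\text{for }a=0,1.
  \]
  In particular, $f^2$ fixes both $\bx_0$ and $\bx_1$.
\end{lem}

\begin{proof}
  By Lemma~\ref{lem:forks}, some power $F$ of $\varphi_L$ fixes every fork, and we may assume
  $|F(0)|,|F(1)|\geq2$. So in every fork the two right-infinite words are $\bx_0=F^\infty(0)$ and
  $\bx_1=F^\infty(1)$, in some order. Since $f$ maps forks to forks, it permutes these two words.
\end{proof}

\section{Periodic words and non-primitive morphisms}\label{sec:periodic}

We work with a hypothesis which holds both for antipalindromic words and for words whose language is
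closed under $\Er$.

\smallskip
\noindent\textbf{Condition $(\star)$}: there are arbitrarily long words $w$ such that both $w$ and
$\Er(w)$ are factors of $\bu$.
\smallskip

Constant words do not satisfy $(\star)$. If $p\bu$ satisfies $(\star)$, then so does $\bu$: delete
$|p|$ letters from both ends of $w$. If a uniformly recurrent word satisfies $(\star)$, then its
language is closed under $\Er$, because any given factor occurs in every long enough $w$.

The first two lemmas are essentially known; compare~\cite{Lab08,AMP} and~\cite{See}, respectively.

\begin{lem}\label{lem:cyclic}
  If $z^\infty$ satisfies $(\star)$, then $z$ is a product of two antipalindromes. Conversely, if
  $z\neq\varepsilon$ is such a product, then $z^\infty$ is antipalindromic.
\end{lem}

\begin{proof}
  Under $(\star)$, $\Er(z)$ is a factor of $z^\infty$. So $z=z_1z_2$ with
  $z_2z_1=\Er(z)=\Er(z_2)\Er(z_1)$, and $z_1,z_2$ are antipalindromes. For the converse, consider the
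  words $(z_1z_2)^nz_1$.
\end{proof}

\begin{lem}\label{lem:periodic}
  A primitive acyclic binary morphism $\varphi$ with an eventually periodic fixed point $\bu$ equals
  $\kappa_{k,h}$ for some $k,h$.
\end{lem}

\begin{proof}
  Being uniformly recurrent, $\bu$ is periodic. The morphism $\varphi_L$ maps right special factors
  to right special factors, and there are only finitely many of them. So no letter is right special,
  and $\bu=(ab)^\infty$ with $\{a,b\}=\{0,1\}$. From $\bu=\varphi(ab)^\infty$ we see that
  $\varphi(ab)$ is a power of $ab$. If $|\varphi(a)|$ were even, $\varphi$ would be cyclic. Hence
  $\varphi(a)\in(ab)^*a$ and $\varphi(b)\in(ba)^*b$.
\end{proof}

Let $\bu$ be a non-constant fixed point of a non-erasing binary morphism $\varphi\neq\mathrm{id}$.
If the first letter of $\bu$ is fixed by $\varphi$, then deleting the initial run of this letter
leaves a fixed point which begins with the other letter. In all cases, therefore,
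\begin{equation}\label{eq:fixed}
  \bu=b^j\varphi^\infty(a),\qquad\text{where $\{a,b\}=\{0,1\}$, $j\geq0$, $|\varphi(a)|\geq2$.}
\end{equation}

\begin{prop}\label{p:nonprim}
  Let $\varphi\neq\mathrm{id}$ be an acyclic non-primitive binary morphism with a fixed point
  satisfying $(\star)$. Then $\varphi=\kappa_{k,0}$ or $\varphi=\kappa_{0,k}$ for some $k\geq1$.
\end{prop}

\begin{proof}
  By~\eqref{eq:fixed} and the symmetry between the letters, we may assume that
  $\bv=\varphi^\infty(0)$ exists and satisfies $(\star)$. Then $\varphi(0)$ contains $1$. As $\varphi$
  is not primitive, $\varphi(1)=1^m$ with $m\geq1$. Both images contain $1$, so the runs of zeros in
  $\bv$ are bounded.

  Suppose that $m\geq2$ or that $\varphi(0)$ ends with $1$. Then $\varphi^n(0)$ contains $1^n$ for
  every $n$. Since $\bv$ is a concatenation of words $\varphi^n(0)$ and letters $1$, every long enough
  factor of $\bv$ contains $1^n$. By $(\star)$, $\bv$ contains $0^n$ for all $n$, a contradiction.

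  So $\varphi(1)=1$, and $\varphi(0)$ begins and ends with $0$. Call $j$ a gap if $01^j0$ is a factor
  of $\varphi(0)$. By induction on $n$, the number of ones between two consecutive zeros of
  $\varphi^n(0)$ is always a gap. Hence there are gaps $j_1,j_2,\dots$ such that
  \[
    \bv=\varphi^n(0)1^{j_1}\varphi^n(0)1^{j_2}\cdots\qquad\text{for all }n\geq0.
  \]
  Thus $\bv$ is uniformly recurrent, and $\Lc=\Lc(\bv)$ is closed under $\Er$. Moreover, a factor of
  length at most $|\varphi^n(0)|$ lies in $\varphi^n(01^j0)$ for some gap $j$, and so in
  $\varphi^{n+1}(0)$. It follows that there are at most $|\varphi(0)|^2\ell$ factors of length
  $\ell\geq1$.

  Assume that $\bv$ is aperiodic. The morphism $\gamma=\Er\varphi\Er$ preserves $\Lc$, it fixes $0$,
  and $\gamma(1)=\Er(\varphi(0))$ begins with $1$. Lemma~\ref{lem:forks} applies to both $\varphi$ and
  $\gamma$. So there are $n\geq1$ and words $\bx,\bx'$ with language $\Lc$, beginning with $0$ and $1$
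  respectively, which are fixed by both $\varphi^n$ and $\gamma^n$. Deleting the initial ones from
  $\bx'$ leaves a fixed point of $\varphi^n$ beginning with $0$, so $\bx'=1^j\bx$ with $j\geq1$. The
  same argument for $\gamma^n$ gives $\bx=0^i\bx'$. Then $\bx=(0^i1^j)^\infty$, a contradiction.

  Hence $\bv$ is periodic. If there were two gaps $i<j$, all the words $\varphi^n(01^i)$ would be
  right special. So there is a single gap $i\geq1$, and $\bv=(01^i)^\infty$. As $00\notin\Lc$, we have
  $11\notin\Lc$. Thus $i=1$ and $\varphi=\kappa_{k,0}$.
\end{proof}

\section{Antipalindromic fixed points of binary morphisms}\label{sec:main}

The central result is the following converse of Propositions~\ref{p:suff} and~\ref{p:square}. Its
proof is given in Section~\ref{sec:proof}.

\begin{thm}\label{thm:core}
  Let $\varphi$ be a primitive aperiodic binary morphism such that $\Lc(\varphi)$ is closed under
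  $\Er$. Then $\varphi_L\in\Aj\cup\Ae\cup\At$.
\end{thm}

Together with Section~\ref{sec:periodic}, it yields the complete classification.

\begin{thm}\label{thm:all}
  Let $\bu$ be a fixed point of a binary morphism $\varphi\neq\mathrm{id}$. Then $\bu$ is
  antipalindromic if and only if it satisfies $(\star)$, and this is the case if and only if one of
  the following holds:
  \begin{enumerate}
  \item $\varphi(0),\varphi(1)\in(z_1z_2)^*$ for some antipalindromes $z_1,z_2$;
  \item $\varphi=\kappa_{k,h}$ for some $k,h$, and $\bu$ is not constant;
  \item $\varphi$ is primitive and conjugate to a morphism in $\Aj\cup\Ae\cup\At$.
  \end{enumerate}
  In cases i) and ii) the word $\bu$ is eventually periodic.
\end{thm}

\begin{proof}
  An antipalindromic word satisfies $(\star)$. Assume $(\star)$. If $\varphi$ is cyclic, then its
  images are powers of a word $z$ and $\bu=z^\infty$, so i) holds by Lemma~\ref{lem:cyclic}. Let
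  $\varphi$ be acyclic. If it is not primitive, or if $\bu$ is eventually periodic, then ii) holds by
  Proposition~\ref{p:nonprim} and Lemma~\ref{lem:periodic}. Otherwise $\bu$ is aperiodic and uniformly
  recurrent, its language is closed under $\Er$, and Theorem~\ref{thm:core} gives iii).

  Conversely, $\bu=(z_1z_2)^\infty$ in case i), and $\bu=b^j(ab)^\infty$ with $a\neq b$ in case ii),
  by~\eqref{eq:fixed}. These words are antipalindromic by Lemma~\ref{lem:cyclic}. Case iii) is covered
  by Propositions~\ref{p:suff} and~\ref{p:square}, as conjugation and squaring do not change the
  language of a primitive morphism.
\end{proof}

In view of Proposition~\ref{p:square}, we obtain the corrected form of Conjecture~\ref{conj}.

\begin{cor}\label{cor:main}
  For an aperiodic fixed point $\bu$ of a binary morphism $\varphi\neq\mathrm{id}$, the following are
  equivalent:
  \begin{enumerate}
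  \item $\bu$ is antipalindromic;
  \item $\Lc(\bu)$ is closed under $\Er$;
  \item $\varphi$ is primitive, and $\varphi$ or $\varphi^2$ has a conjugate in $\Aj\cup\Ae$.
  \end{enumerate}
\end{cor}

It remains to see that $\Ae$ cannot be replaced by $\Ad$. Take a morphism in $\Ae$ with
$p=\Theta(w)$ and $s=\Theta(t)$. If the palindrome $t$ has even length, say $t=\Rr(x)x$, then moving
$\Theta(x)$ to the beginning of the images gives a morphism in $\Ad$, with $xw\Rr(x)$ in place of $w$.
Palindromes of odd length give something new.

\begin{thm}\label{thm:counter}
  Let $w$ begin with $0$ and end with $1$, let $t$ be a palindrome of odd length, let $k,h\geq0$, and
  put
  \[
    \psi(0)=\Theta\big((wt\Rr(w)t)^kwt\big),\qquad\psi(1)=\Theta\big((\Rr(w)twt)^h\Rr(w)t\big).
  \]
  Then $\psi$ is primitive and $\psi^\infty(0)$ is aperiodic and antipalindromic. Moreover,
  \begin{enumerate}
  \item if $k\neq h$, no power of $\psi$ has a conjugate in $\Aj\cup\Ad$;
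  \item no morphism in $\Ad$ has language $\Lc(\psi)$;
  \item a primitive morphism in $\Aj$ with language $\Lc(\psi)$ exists if and only if $k+h$ is even.
  \end{enumerate}
\end{thm}

The obstruction is the length modulo $4$ of the word $q_\varphi$ from~\eqref{eq:q}.

\begin{lem}\label{lem:mod4}
  Let $m\geq1$. The morphism $\psi$ of Theorem~\ref{thm:counter} satisfies
  $|q_{\psi^m}|\equiv2\pmod4$. Every acyclic $\chi\in\Ad$ satisfies $|q_{\chi^m}|\equiv0\pmod4$.
\end{lem}

\begin{proof}
  Let $\xi$ be either of the two morphisms, and write $\xi=\alpha\kappa_{k,h}$ as in
  Definition~\ref{df:A12}. By~\eqref{eq:comp}, $q_\xi=q_\alpha$. For $\xi=\psi$, the morphism $\alpha$
  is left-marked, $\alpha_R$ has images $\Theta(tw)$ and $\Theta(t\Rr(w))$, and $q_\psi=\Theta(t)$.
  For $\xi=\chi$, the images under $\alpha$ are $\Theta(v)$ and $\Theta(\Rr(v))$, where $v$ is not a
  palindrome because $\chi$ is acyclic. Write $v=xy\Rr(x)$ with $\fst(y)\neq\lst(y)$. Then
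  $\alpha_L(0)=\Theta(y\Rr(x)x)$, $\alpha_R(0)=\Theta(\Rr(x)xy)$, and likewise for the letter $1$ with
  $\Rr(y)$ in place of $y$. So $q_\chi=\Theta(\Rr(x)x)$. This settles $m=1$.

  In both cases $q=q_\xi$ lies in $\Tc$, and $q_{\xi^m}=q\,\xi_L(q)\cdots\xi_L^{m-1}(q)$
  by~\eqref{eq:comp}. Each word $\xi_L^i(q)$, $i\geq0$, has equally many zeros and ones. Hence for
  $i\geq1$ the length of $\xi_L^i(q)$ is a multiple of $|\xi(01)|=2(k+h+1)|\alpha(0)|$, which is
  divisible by $4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
  Write $\psi=\alpha\kappa_{k,h}\in\Ae$, with $p=\Theta(w)$ and $s=\Theta(t)$. The word $\psi(a)$
  begins with $a$ and has even length. So $\psi^\infty(0)$ exists, is aperiodic by
  Lemma~\ref{lem:periodic}, and is antipalindromic by Proposition~\ref{p:suff}.

  i) The words $\alpha(0)$ and $\alpha(1)$ contain the same number of zeros and the same number of
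  ones. Hence $|\psi^m(0)|/|\psi^m(1)|=(2k+1)/(2h+1)\neq1$ for all $m\geq1$, which excludes $\Aj$.
  Lemma~\ref{lem:mod4} excludes $\Ad$.

  ii) and iii) Let $\chi$ be a primitive binary morphism with $\Lc(\chi)=\Lc(\psi)$. It is aperiodic,
  hence acyclic. The words $\bx_0,\bx_1$ of Lemma~\ref{lem:pair} are fixed by $\psi$ and by
  $\chi_L^2$; in particular, they begin with $01$ and $10$. By Theorem~\ref{thm:durand}, suitable
  powers $F=\psi^m$ and $G=\chi_L^{2n}$ have the same dominant eigenvalue. By~\eqref{eq:half},
  $F(01)$ and $G(01)$ are prefixes of $\bx_0$ of equal length, so they coincide. In the same way
  $F(10)=G(10)$. Thus $F\Theta=G\Theta$, and since $q_\Theta=\varepsilon$, formula~\eqref{eq:comp}
  gives
  \[
    q_{\psi^m}=q_{F\Theta}=q_{G\Theta}=q_{\chi^{2n}}.
  \]
  By Lemma~\ref{lem:mod4}, $\chi\notin\Ad$. If $k+h$ is odd, then
  $G(0)G(1)=\big(\psi^{m-1}\alpha(01)\big)^{k+h+1}$ is a square. As $G(0)\neq G(1)$, the morphism $G$
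  is not uniform, so $\chi\notin\Aj$.

  Finally, let $k+h=2j$. The primitive morphism $\alpha\kappa_{j,j}$ agrees with $\psi$ on $\Tc$, so
  it fixes $\psi^\infty(0)$. Its images are $Ps$ and $\Er(P)s$, where $P=(ps\Er(p)s)^jp$. Hence it
  belongs to $\Aj$.
\end{proof}

\begin{ex}\label{ex:counter}
  The choice $w=01$, $t=0$, $k=0$, $h=1$ gives
  \[
    \psi(0)=011001,\qquad\psi(1)=100101\,011001\,100101.
  \]
  Iterating $v\mapsto01\psi(v)$ on $01$ produces antipalindromic factors of $\psi^\infty(0)$, the
  first being $\Theta(0010100010100)$. No primitive morphism in $\Aj\cup\Ad$ has language $\Lc(\psi)$.
\end{ex}

\section{Proof of Theorem~\ref{thm:core}}\label{sec:proof}

In this section $\varphi$ satisfies the assumptions of Theorem~\ref{thm:core}, $\Lc=\Lc(\varphi)$,
and $\bx_0,\bx_1$ are the words from Lemma~\ref{lem:pair}. We compare the morphisms
\[
  f=\varphi_L\qquad\text{and}\qquad g=\Er\varphi_R\Er.
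\]
Both are left-marked and map $\Lc$ into itself. So their squares $F=f^2$ and $G=g^2=\Er\varphi_R^2\Er$
fix $\bx_0$ and $\bx_1$. For each letter $a$ we have $|g(a)|=|f(\overline{a})|$ and
$|G(a)|=|F(\overline{a})|$.

Let $\lambda$ be the dominant eigenvalue of $M_f$, and put $\mu=\Delta(f(0))$ and $d=|f(0)|-|f(1)|$.
By~\eqref{eq:half}, every word $w$ satisfies
\[
  \Delta(f(w))=\mu\Delta(w),\qquad|f(w)|=\lambda|w|+\tfrac{d}{2}\Delta(w).
\]
The trace of $M_f$ is $\lambda+\mu$. So $\mu$ is the second eigenvalue, and $|\mu|<\lambda$.
Furthermore,
\begin{equation}\label{eq:shift}
  |F(w)|-|G(w)|=D\,\Delta(w),\qquad\text{where }D=|F(0)|-|F(1)|=d(\lambda+\mu).
\end{equation}
If $\varphi$ is not uniform, then $D\neq0$. The next two lemmas show how restrictive this is.

\begin{lem}\label{lem:mu}
  If $\varphi$ is not uniform, then $\mu=0$.
\end{lem}

\begin{proof}
  Let $b$ be the second letter of $\bx_0$, and put $w=F^n(0)$ and $v=F^n(b)$. Then $wv$ is a prefix of
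  $\bx_0$ and $v$ is a prefix of $\bx_b$. The words $F(v)$ and $G(v)$ are prefixes of $\bx_b$ not
  shorter than $v$, so both begin with $v$. Consequently $F(w)v$ and $G(w)v$ are both prefixes of
  $\bx_0$. By~\eqref{eq:shift}, the distance between these two occurrences of $v$ is $|D|\mu^{2n}$.

  Suppose that $\mu\neq0$. Then the distance is positive, and it is $o(|v|)$ as $n\to\infty$, because
  $|v|$ has order $\lambda^{2n}$. For large $n$ it is therefore a period of $v$, and $\Lc$ contains
  powers of arbitrarily large exponent. This contradicts item iv) of Proposition~\ref{p:prim}.
\end{proof}

The second lemma concerns words on which $F$ and $G$ agree. It is close to Holub's description of
binary equality sets with two generators~\cite{Hol}, but the symmetry of the lengths permits a short
direct proof.

\begin{lem}\label{lem:blocks}
  If $\varphi$ is not uniform, then $\bx_0$ and $\bx_1$ are concatenations of the blocks $01$ and $10$.
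\end{lem}

\begin{proof}
  By Lemma~\ref{lem:mu}, $F(a)$ is a nonempty prefix of $\bx_a$ on which $\Delta$ vanishes. Let $e_a$
  be the shortest such prefix. It begins with $a$, so it ends with $\overline{a}$.
  By~\eqref{eq:shift}, the prefixes $F(e_a)$ and $G(e_a)$ of $\bx_a$ are equal. Hence for each letter
  $b$, one of the words $F(b)$, $G(b)$ is a suffix of the other.

  The rest of the proof is symmetric in $F$ and $G$, so assume that $|F(0)|>|G(0)|$. Put
  \[
    U=F(0),\quad B=F(1),\quad A=G(0),\quad V=G(1).
  \]
  Then $|U|=|V|>|A|=|B|$, the word $U$ ends with $A$, and $V$ ends with $B$. The words $U,A$ begin
  with $0$, and $V,B$ begin with $1$.

  We claim that an infinite word $\bx$ with $F(\bx)=G(\bx)$ cannot begin with $0^m1$, $m\geq2$. If it
  does, then $U^m$ and $A^mV$ are prefixes of the same word.

  \smallskip\noindent
  Case 1) $|U|\geq m|A|$. Then $A^m$ is a prefix of $U$, so $UA^m$ is a prefix of $U^m$. Comparing
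  lengths, we get $UA^m=A^mV$. Thus $V$ ends with $A$, and $A=B$, a contradiction.

  \smallskip\noindent
  Case 2) $|U|<m|A|$. Let $z$ be the primitive root of $A$. The word $U$ is a prefix of $z^\infty$ and
  ends with $z$, so it is a power of $z$. Then $U^m$ is a power of $z$ longer than $A^m$, and the
  letter following the prefix $A^m$ is $\fst(A)$. But this letter is $\fst(V)$, a contradiction.

  \smallskip
  This proves the claim. The same argument with the pairs $(U,A)$ and $(V,B)$ interchanged excludes
  the prefixes $1^m0$, $m\geq2$. So a non-constant word $\bx$ with $F(\bx)=G(\bx)$ has the form
  $01\bx'$ or $10\bx'$, and then $F(\bx')=G(\bx')$ by~\eqref{eq:shift}. No infinite suffix of $\bx_0$
  or $\bx_1$ is constant, so the lemma follows by induction.
\end{proof}

\begin{lem}\label{lem:factor}
  Let $g'$ be a binary morphism with $g'(\Lc)\subset\Lc$ such that $|g'(a)|=|f(\overline{a})|$ and
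  $\fst(g'(a))=\fst(f(a))$ for $a=0,1$. Then
  \[
    f=\alpha\kappa_{k,h}\qquad\text{and}\qquad g'=\alpha\kappa_{h,k},
  \]
  where $\alpha$ is uniform and left-marked, and either $k=h=0$ or $\alpha(0),\alpha(1)\in\Tc$.
\end{lem}

\begin{proof}
  Lemma~\ref{lem:pair} gives $f(\bx_a)=g'(\bx_a)$ for $a=0,1$. If $\varphi$ is uniform, this implies
  $f=g'$, and we take $\alpha=f$ and $k=h=0$.

  Otherwise, $\bx_0$ begins with $01$ and $\bx_1$ with $10$, by Lemma~\ref{lem:blocks}. Comparing
  lengths, we obtain $f(01)=g'(01)$ and $f(10)=g'(10)$. With $U=f(0)$, $B=f(1)$, $A=g'(0)$ and
  $V=g'(1)$, we thus have
  \[
    UB=AV,\qquad BU=VA,\qquad|A|=|B|,\qquad A\neq B.
  \]
  Let $z$ be the primitive root of $AB$. The last two relations show that $AB$ is not a square, so
  $AB=z^{2h+1}$ for some $h\geq0$, and $|z|$ is even. Write $z=rr'$ with $|r|=|r'|$. Then
  \[
    A=(rr')^hr,\qquad B=(r'r)^hr'.
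  \]
  From $ABU=AVA=UBA$ we get $(AB)^\infty=U(BA)^\infty$, that is, $z^\infty=Ur'z^\infty$. As $z$ is
  primitive, $Ur'=z^{k+1}$ for some $k\geq0$. Using $UB=AV$, we find
  \[
    U=(rr')^kr,\qquad V=(r'r)^kr'.
  \]
  So both factorizations hold with $\alpha(0)=r$ and $\alpha(1)=r'$, and $\alpha$ is left-marked
  because $f$ is.

  By Lemma~\ref{lem:mu}, $|f(0)|=(2k+1)|r|$ is even, and hence so is $|r|$. The words $r,r'$ are
  prefixes of $f(\bx_0),f(\bx_1)\in\{\bx_0,\bx_1\}$. By Lemma~\ref{lem:blocks} they lie in $\Tc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
  Since $f$ and $g$ are left-marked, there are two possibilities.

  \smallskip\noindent
  Case 1) $\fst(g(a))=\fst(f(a))$ for $a=0,1$. Apply Lemma~\ref{lem:factor} with $g'=g$.
  By~\eqref{eq:comp}, $\varphi_R=f_R=\alpha_R\kappa_{k,h}$, and Observation~\ref{obs} gives
  \[
    \alpha\kappa_{h,k}=g=\Er\alpha_R\kappa_{k,h}\Er=(\Er\alpha_R\Er)\kappa_{h,k}.
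  \]
  Comparing the first $|\alpha(0)|$ letters of the images, we obtain $\alpha=\Er\alpha_R\Er$. Write
  $\alpha(0)=ps$ and $\alpha(1)=p's$, where $s$ is the longest common suffix. Then $|p|=|p'|>0$ and
  $\alpha_R(0)=sp$. Hence
  \[
    p's=\alpha(1)=\Er(\alpha_R(0))=\Er(p)\Er(s),
  \]
  so $p'=\Er(p)$ and $s=\Er(s)$. If $k=h=0$, then $f=\alpha\in\Aj$. Otherwise $ps\in\Tc$. As the
  antipalindrome $s$ has even length, $p,s\in\Tc$, and $f\in\Ae$.

  \smallskip\noindent
  Case 2) $\fst(g(a))=\fst(f(\overline{a}))$ for $a=0,1$. By Lemma~\ref{lem:pair},
  $g(\bx_a)=f(\bx_{\overline{a}})$. The prefixes $g(a)$ and $f(\overline{a})$ of this word have equal
  length, so $g=f\Cr$. Then $f(\bx_1)=g(\bx_0)=f(\Cr(\bx_0))$, which gives $\bx_1=\Cr(\bx_0)$. In
  particular, $\Lc$ is closed under $\Cr$.

  We may therefore apply Lemma~\ref{lem:factor} with $g'=\Cr f\Cr$. It yields $f=\alpha\kappa_{k,h}$
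  and
  \[
    \alpha\kappa_{h,k}=\Cr f\Cr=(\Cr\alpha\Cr)\kappa_{h,k}.
  \]
  As before, $\alpha=\Cr\alpha\Cr$. So $\alpha(1)=\overline{p}$, where $p=\alpha(0)$. It follows that
  $\alpha$ and $f$ are right-marked, and $\varphi_R=f$. Hence $f(0)=g(1)=\Er(f(0))$. Since $f(0)$
  begins and ends with $p$, the word $p$ is an antipalindrome. Thus $f\in\At$.
\end{proof}

\section{Marked morphisms over larger alphabets}\label{sec:larger}

The comparison of $\varphi_L$ with a mirror copy of $\varphi_R$ works over any alphabet. It shows
that hidden symmetries, like those of the non-uniform morphisms above, require an eigenvalue which is
zero or a root of unity. The last part of the proof follows the treatment of return words and
eigenvalues in~\cite{Dur}. For palindromic words and $\Psi=\Rr$ no assumption on the eigenvalues is
needed, see~\cite{LP}.

\begin{thm}\label{thm:larger}
  Let $\varphi$ be a primitive aperiodic marked morphism over an alphabet $\Sigma$, and let $\Psi$ be
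  an involutive antimorphism of $\Sigma^*$. Assume that $\varphi$ is uniform, or that no eigenvalue of
  $M_\varphi$ is zero or a root of unity. Then $\Lc(\varphi)$ is closed under $\Psi$ if and only if
  $\varphi_L^n=\Psi\varphi_R^n\Psi$ for some $n\geq1$.
\end{thm}

\begin{proof}
  Note that $\Psi$ permutes the letters. The stated relation gives
  $\Psi(\varphi_R^{nm}(a))=\varphi_L^{nm}(\Psi(a))$ for all $m$ and $a$, which implies closure.

  Conversely, let $\Lc=\Lc(\varphi)$ be closed under $\Psi$. The morphism $\Psi\varphi_R\Psi$ is
  left-marked, is conjugate to the right-marked morphism $\Psi\varphi_L\Psi$, and preserves $\Lc$. By
  Lemma~\ref{lem:forks}, there is $n\geq1$ such that $F=\varphi_L^n$ and $G=\Psi\varphi_R^n\Psi$ have a
  common fixed point $\bx$. It suffices to show that $\delta(w)=|F(w)|-|G(w)|$ vanishes identically,
  for then $F(\bx)=G(\bx)$ gives $F=G$. This is clear if $\varphi$ is uniform.

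  Otherwise, regard $\delta$ as a linear form in the vector $[w]=(|w|_b)_b\in\mathbb{R}^\Sigma$. We
  have $|G(b)|=|F(\Psi(b))|$ and $\rho_b=\rho_{\Psi(b)}$ for all letters $b$. So $\delta$ vanishes on
  the frequency vector, and $\delta(w)=o(|w|)$ on $\Lc$. Let $a$ be the first letter of $\bx$, and let
  $Q$ be the set of words $w$ such that $wa$ is a prefix of $\bx$. Fix $w\in Q$. As in the proof of
  Lemma~\ref{lem:mu}, the word $v=F^m(a)$ occurs in $\bx$ after both $F(F^m(w))$ and $G(F^m(w))$. These
  occurrences are at distance $|\delta(F^m(w))|=o(|v|)$. By item iv) of Proposition~\ref{p:prim},
  $\delta(F^m(w))=0$ for all large $m$.

  Let $W$ be the span of the vectors $[w]$, $w\in Q$. Since $F(Q)\subset Q$ and $M_F$ is invertible,
  $M_FW=W$. Applying the above to a finite spanning set, we see that $\delta$ vanishes on $W$. The
  letter $a$ occurs in $\bx$ with bounded gaps. So the vectors of all prefixes of $\bx$, and hence of
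  all its factors, lie in finitely many cosets of $W$. This applies to the vectors $[F^m(b)]$, so the
  map induced by $M_F$ on $\mathbb{R}^\Sigma/W$ has only finitely many distinct powers. Any eigenvalue
  of this map is zero or a root of unity, and $M_F=M_\varphi^n$ has no such eigenvalue. Therefore
  $W=\mathbb{R}^\Sigma$.
\end{proof}

\begin{ex}
  Neither kind of eigenvalue can be admitted. For the eigenvalue $0$, take the morphism of
  Example~\ref{ex:counter}, none of whose powers is uniform. For roots of unity, take the left- and
  right-marked morphism
  \[
    \varphi:\quad a\mapsto aba,\quad b\mapsto bcdabab,\quad c\mapsto cdc,\quad d\mapsto dabcdcd,
  \]
  with eigenvalues $5,3,1,1$, and let $\Psi$ exchange $a$ with $b$ and $c$ with $d$. Define
  $\tau(0)=ab$, $\tau(1)=cd$, $\sigma(0)=00100$ and $\sigma(1)=11011$. Then $\varphi\tau=\tau\sigma$
  and $\Psi\tau=\tau\Rr$. The word $\sigma^\infty(0)$ is aperiodic by Lemma~\ref{lem:periodic}, and the
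  words $\sigma^n(0)$ are palindromes. So $\varphi$ is aperiodic and $\Lc(\varphi)$ is closed under
  $\Psi$. But $\varphi(a)$ is a proper factor of $\varphi(b)$. Hence $|\varphi^n(a)|<|\varphi^n(b)|$,
  and $\varphi^n\neq\Psi\varphi^n\Psi$, for all $n\geq1$.
\end{ex}

\section{Summary and comments}

Theorem~\ref{thm:all} settles the antipalindromic version of the question of Hof, Knill and Simon
over two letters. For a primitive aperiodic morphism the criterion is a finite check: compute
$\varphi_L$ and compare it with Definitions~\ref{df:A12} and~\ref{df:A3}. Within this family, every
morphism missed by Conjecture~\ref{conj} is conjugate to a member of $\Ae$ whose palindrome $t$ has
odd length.

Two questions are not answered here.
\begin{enumerate}
\item
  Over two letters, all non-uniformity comes from the morphisms $\kappa_{k,h}$. What replaces them for
  marked morphisms over larger alphabets when the assumption of Theorem~\ref{thm:larger} fails?
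\item
  Theorem~\ref{thm:all} concerns fixed points. Which binary morphic images of fixed points of
  primitive morphisms are antipalindromic?
\end{enumerate}

\end{document}
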